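\documentclass[letterpaper,11pt,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\ta}{\theta}
\newcommand{\vp}{\varphi}
\newcommand{\Ld}{\Lambda}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\baselineskip=14pt

\title[Global well-posedness for generalised BBM]
{Sharp global well-posedness for the quartic and odd-power Benjamin-Bona-Mahony equations}
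\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local theory for the generalised Benjamin-Bona-Mahony equation with nonlinearity $u^p$ holds in $H^s$ for $s\geq \frac12-\frac1p$. We prove global well-posedness in this entire range for the quartic equation on the line, and for every odd power on the line and on the circle. For every even $p\geq4$, and on both domains, we also obtain the first global results below the energy space. This settles a problem of Kim-Kwak (2026) for odd powers and for the quartic equation on the line, and improves on a theorem of Barratt (2026). For even powers the Hamiltonian is indefinite, but the leading part of its flux has a sign. We convert this sign into a local smoothing estimate for large solutions and use it within the $I$-method.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the generalised Benjamin-Bona-Mahony equation (gBBM):
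\begin{align}
\begin{cases}
\dt u-\partial_{xxt}u+\dx(u+u^p)=0\\
u|_{t=0}=u_0,
\end{cases}
\quad (x,t)\in\M\times\R,
\label{gBBM0}
\end{align}
where $u$ is real-valued, $p\geq3$ is an integer, and $\M$ is either $\R$ or $\T=\R/(2\pi\Z)$.\footnote{Since $u(-x,-t)$ is a solution whenever $u(x,t)$ is, all proofs are written for $t\geq0$.}
The quadratic equation goes back to Peregrine~\cite{Peregrine} and Benjamin-Bona-Mahony~\cite{BBM} as a description of long water waves. The higher powers are the regularised counterparts of the generalised Korteweg-de Vries equations.

We ask whether rough solutions to \eqref{gBBM0} exist for all time. With $\vp(\dx):=(1-\dx^2)^{-1}\dx$, a solution will always mean a continuous-in-time solution of
\begin{align}
u(t)=u_0-\int_0^t\vp(\dx)(u+u^p)(t')\,dt'. \label{gBBM}
\end{align}
Smooth solutions conserve the energy and the Hamiltonian,
\begin{align*}
E(u)=\frac12\|u\|_{H^1}^2
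\quad\text{and}\quad
H(u)=\int_\M\Big(\frac{u^2}{2}+\frac{u^{p+1}}{p+1}\Big)dx,
\end{align*}
and the energy yields global well-posedness in $H^s$ for $s\geq1$. The local theory goes much lower. Bona-Chen~\cite{BC} constructed local solutions in $L^2\cap L^p$, and Kim-Kwak~\cite{KK} proved unconditional local well-posedness in $H^s(\M)$ for
\begin{align*}
s\geq s_p:=\tfrac12-\tfrac1p,
\end{align*}
which is the condition for $H^s\subset L^p$.

When $p=2$, the local and global ranges agree, by the theorem of Bona-Tzvetkov~\cite{BT}; see also \cite{Roumegoux}. For larger $p$, all known global results below $H^1$ use the coercivity of $H$, and thus require $p$ to be odd. For such $p$, Bona-Chen~\cite{BC} obtained global solutions in $L^2\cap L^{p+1}$. In Sobolev spaces, Kim-Kwak~\cite{KK} treated $p=3$ with $s\geq\frac14$ and $p=5$ with $s>\frac12$. Barratt~\cite{Barratt} then reached $s\geq\frac12-\frac1{p+1}$ for all odd $p$, which is the full range where $H$ is finite. Two problems, posed in \cite[Remark 1.14]{KK}, remained: to bring the global theory down to $s_p$, and to obtain any global result below $H^1$ for even $p\geq4$. The second is also recorded as open in \cite{Barratt}.

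Our main result reaches the threshold $s_p$ for the quartic equation on the line and for all odd powers.

\begin{theorem}\label{THM:sharp}
Assume that either
\begin{enumerate}
\item[(i)] $p=4$ and $\M=\R$, or
\item[(ii)] $p\geq3$ is odd and $\M=\R$ or $\T$.
\end{enumerate}
Then, \eqref{gBBM0} is globally well-posed in $H^s(\M)$ for all $\frac12-\frac1p\leq s<1$. That is, each $u_0\in H^s(\M)$ gives rise to a unique solution $u\in C(\R;H^s(\M))$, which depends continuously on $u_0$ on bounded time intervals. Moreover,
\begin{align}
\|u(t)\|_{H^s}\leq C(1+|t|)^a \label{growth}
\end{align}
for some $a=a(p,s)$ and $C=C(p,s,\|u_0\|_{H^s})$. In case \textup{(ii)}, the equation is also globally well-posed in $L^2(\M)\cap L^p(\M)$.
\end{theorem}

The lower bound on $s$ is sharp in the following sense. If $s<s_p$, then $u^p$ need not be locally integrable for $u\in H^s$, and there is no solution map on $H^s$ which is $C^p$ at the origin \cite[Theorem 1.2]{KK}.

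The quartic case follows from a result for all even powers. We define
\begin{align}
\beta_p:=\frac32+\frac{(p-2)(3p-2)}{p^2+3p-2}. \label{beta}
\end{align}

\begin{theorem}\label{THM:even}
Let $p\geq4$ be even and $s_p\leq s<1$.
\begin{enumerate}
\item[(i)] If $(p-1)(1-s)<\beta_p$, then \eqref{gBBM0} is globally well-posed in $H^s(\R)$ and \eqref{growth} holds.
\item[(ii)] If $(p-1)(1-s)\leq\frac32$, then \eqref{gBBM0} is globally well-posed in $H^s(\T)$. When the inequality is strict, \eqref{growth} holds.
\end{enumerate}
\end{theorem}

As $\beta_4=\frac{59}{26}$, the condition in (i) reads $s>\frac{19}{78}$ when $p=4$. This is satisfied by every $s\geq\frac14$.

Let us describe the proofs, starting with even $p$. The framework is the $I$-method of Colliander-Keel-Staffilani-Takaoka-Tao~\cite{CKSTT1}, which was applied to the quadratic BBM equation by Wang~\cite{Wang} and Forlano~\cite{F1,F2}. Let $I=I_N$ be a smoothing operator which equals the identity on frequencies $|\xi|\leq N$, and set $\EE(t)=E(Iu(t))$. For data in $H^s$, the norm $\|Iu\|_{H^1}$ is initially at most of size $A\approx N^{1-s}$. Writing $u=\ell+h$ for the parts of $u$ below and above frequency $N$, one finds, schematically,
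\begin{align}
|\EE'(t)|\les N^{\frac12}A\int|\ell|^{p-2}h^2\,dx. \label{schematic}
\end{align}
The fixed-time bounds $\|\ell\|_{L^\infty}\les A$ and $\|h\|_{L^2}\les N^{-1}A$ then control $\EE$ for a time $N^{\frac32}A^{1-p}$. This gives Theorem~\ref{THM:even}\,(ii), but for $p=4$ it stops at $s=\frac12$.

These fixed-time bounds allow a wave of the largest possible height $A$ to sit on top of the high frequencies at all times. On the line, we rule this out: large waves must travel, whereas high frequencies barely move. To see the first point, drop the linear term $\dx u$ and put $Q=(1-\dx^2)^{-1}u^p$. Then
\begin{align}
\dt u+\dx Q=0
\quad\text{and}\quad
\dt\frac{u^{p+1}}{p+1}+\frac12\dx\big(Q^2-(\dx Q)^2\big)=0. \label{fluxes}
\end{align}
For even $p$, neither density has a sign, but \textit{both fluxes are non-negative}. The first law expresses $\int Q\,dt$ as a primitive of a function of bounded energy. Hence, if this integral is large at one point, then it is large on a long interval. The second law limits its average over such an interval. On a time interval $J$ which is $\s$ times longer than the usual local existence time $A^{1-p}$, we obtain
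\begin{align}
\sup_{x\in\R}\int_J|\ell(x,t)|^p\,dt\les A\big(\s^{\frac p{4p-2}}+N^{\frac12}\big), \label{smoothintro}
\end{align}
in place of the trivial bound $A\s$. No smallness of $u$ is needed.

For the second point, we insert \eqref{smoothintro} into the equation for $h$ and show that
\begin{align}
\Big\|\sup_{t\in J}|h(x,t)|\Big\|_{L^2_x}\les N^{-1}A, \label{maxintro}
\end{align}
even when $\s$ is a large power of $N$. The norms in \eqref{smoothintro} and \eqref{maxintro} can be paired in the time integral of \eqref{schematic}. For $p=4$ and $s=\frac14$, up to arbitrarily small powers of $N$, we may take $\s=N^{28/13}$. The relative change of $\EE$ on each interval $J$ is then $N^{-6/52}$, while a unit of time contains only $N^{5/52}$ such intervals.

Several of these ingredients have antecedents. For $p=2$, the commutator bound with the rate $N^{-3/2}$ at all non-negative regularities is \cite[Lemma 4.3]{F2}, where the $I$-method is also paired with a separate long-time analysis of the high frequencies, following \cite{BT}. The local conservation law for $H$ appears in Kwak-Mu\~noz \cite[Lemma 2.1]{KM}, who used it to prove decay of small solutions. The sign of the nonlinearity was used for unique continuation by Rosier-Zhang~\cite{RZ}. Estimate \eqref{smoothintro} is in the spirit of Kato's local smoothing~\cite{Kato}, and the pairing of a smoothing norm with a maximal function norm is familiar from Kenig-Ponce-Vega~\cite{KPV}. For the use of a Morawetz-type estimate inside the $I$-method, see \cite{CKSTT2}. The recursion in frequency behind \eqref{maxintro} resembles that in Dodson's long-time Strichartz estimates~\cite{Dodson}.

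The odd case is much simpler. Although $H(u_0)$ may be infinite, the difference $u(t)-u_0$ is a bounded function, so the difference of the Hamiltonian densities is integrable. Convexity then gives a sublinear integral inequality for $\|u(t)-u_0\|_{L^\infty}$. This is a variant of the standard device of estimating the energy of the nonlinear part of a solution, as in \cite{BurqTz}.

\begin{remark}\rm
For even $p\geq6$ on $\R$, and for even $p\geq4$ on $\T$, Theorem~\ref{THM:even} does not reach $s_p$. For example, it requires $s>\frac{59}{130}$ for $p=6$ on $\R$, and $s\geq\frac12$ for $p=4$ on $\T$. We do not know whether all solutions in the remaining ranges are global. The estimate \eqref{smoothintro} has no analogue on $\T$, where a travelling wave returns to the same point indefinitely.
\end{remark}

\section{Linear and nonlinear tools}

Implicit constants may depend on $p$ and $s$. For a time interval $J$, the notation $L^q_xL^r_J$ indicates that the norm in $t\in J$ is taken first.

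\subsection{Linear tools}

Let $G(x)=\frac12e^{-|x|}$, so that $(1-\dx^2)^{-1}f=G*f$ and $\vp(\dx)f=G'*f$. Convolutions are over $\R$, and functions on $\T$ are extended periodically. Both $|G'|$ and its periodisation belong to $L^1\cap L^\infty$. Thus, Young's inequality gives
\begin{align}
\|\vp(\dx)f\|_{L^r}\leq\big\||G'|*|f|\big\|_{L^r}\les\|f\|_{L^q},\qquad 1\leq q\leq r\leq\infty. \label{young}
\end{align}
By Plancherel's theorem, we also have
\begin{align}
\|\vp(\dx)f\|_{H^s}\les\|f\|_{L^1}\ \ \text{for }s<\tfrac12,
\qquad
\|\vp(\dx)f\|_{H^1}\leq\|f\|_{L^2}. \label{phiHs}
\end{align}

Fix a smooth even function $\chi:\R\to[0,1]$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For $M\geq1$, let $\PP_{\leq M}$ be the multiplier with symbol $\chi(\xi/M)$, and let $\PP_{>M}=\mathrm{Id}-\PP_{\leq M}$. The kernel of $\PP_{\leq M}$ is $\psi_M(x)=M\psi(Mx)$, where $\psi$ is a Schwartz function of integral one. The kernel $\Gamma_M=G'-\psi_M*G'$ of $\vp(\dx)\PP_{>M}$ satisfies
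\begin{align}
\|\Gamma_M\|_{L^1(\R)}\les M^{-1}\quad\text{and}\quad\|\Gamma_M\|_{L^2(\R)}\les M^{-\frac12}. \label{Gamma}
\end{align}
The first bound holds because $G'$ has bounded variation, so that $\|G'-G'(\cdot-y)\|_{L^1}\les|y|$. The second follows from Plancherel's theorem.

Next, fix a smooth even function $m:\R\to(0,1]$ with
\begin{align*}
m(\xi)=
\begin{cases}
1&\text{if }|\xi|\leq1,\\
|\xi|^{s_p-1}&\text{if }|\xi|\geq2,
\end{cases}
\end{align*}
and let $I=I_N$ be the multiplier with symbol $m_N(\xi)=m(\xi/N)$. We use the index $s_p$ here regardless of the regularity of the data.

\begin{lemma}\label{LEM:I}
Let $1\leq M\leq N$ and $s_p\leq s<1$. On $\R$ and on $\T$, we have
\begin{gather}
\|f\|_{L^2\cap L^p}+\|\PP_{\leq M}f\|_{H^1}\les\|If\|_{H^1}\les N^{1-s}\|f\|_{H^s}, \label{I1}\\
\|\dx\PP_{\leq M}f\|_{L^\infty}+\|\dx I^2f\|_{L^\infty}\les N^{\frac12}\|If\|_{H^1}, \label{I2}\\
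\|\PP_{>M}f\|_{L^2}\les M^{-1}\|If\|_{H^1},\qquad
\|\PP_{>M}f\|_{L^p}^p\les M^{-\frac{p+2}2}\|If\|_{H^1}^p. \label{I3}
\end{gather}
For each fixed $f\in H^s$, we also have $\|I_Nf\|_{H^1}=o(N^{1-s})$ as $N\to\infty$.
\end{lemma}

\begin{proof}
The symbol satisfies
\begin{align*}
m_N(\xi)\jb\xi\sim\min(N,\jb\xi)^{1-s_p}\jb\xi^{s_p}\leq\min(N,\jb\xi)^{1-s}\jb\xi^s.
\end{align*}
Together with $H^{s_p}\subset L^p$ and $p(1-s_p)=\frac{p+2}2$, this gives \eqref{I1} and \eqref{I3}. It also gives the last assertion, by dominated convergence. As $1-s_p>\frac12$, the norm of $m_N$ in $L^2(\R)$ or $\ell^2(\Z)$ is $O(N^{\frac12})$. Since $\chi(\xi/M)\les m_N(\xi)^2$, the Cauchy-Schwarz inequality on the Fourier side yields \eqref{I2}.
\end{proof}

\subsection{Nonlinear tools}

Let $p\geq4$ be even, $f\in L^p(\R)$, and $Q=G*f^p$. Then $Q\in W^{2,1}(\R)$, and the formula for $G$ gives
\begin{align}
Q(x)^2-Q'(x)^2=\bigg(\int_{-\infty}^xe^{y-x}f(y)^p\,dy\bigg)\bigg(\int_x^\infty e^{x-y}f(y)^p\,dy\bigg)\geq0. \label{factor}
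\end{align}
This product can be small when $f^p$ is concentrated near a single point. The next lemma measures the energy needed for such concentration.

\begin{lemma}\label{LEM:flux}
Let $p\geq4$ be even and $\eta=\frac{p-2}{2p-2}$. Suppose that $f=\ell+h$ with $\ell\in H^1(\R)$ and $h\in L^p(\R)$, and let $Q=G*f^p$. Then, for every interval $\Ld$ of length one,
\begin{align*}
\int_\Ld f^p\,dx\les\bigg(\int_\Ld\big(Q^2-(Q')^2\big)dx\bigg)^{\eta}\|\ell\|_{H^1(\Ld)}^{2(1-\eta)}+\int_\Ld h^p\,dx.
\end{align*}
\end{lemma}

\begin{proof}
Write
\begin{align*}
a=\int_\Ld f^p\,dx,\quad
b=\|\ell\|_{L^\infty(\Ld)},\quad
g=\|\ell\|_{H^1(\Ld)}^2,\quad
D=\int_\Ld\big(Q^2-(Q')^2\big)dx.
\end{align*}
We may assume that $a>2^{p+1}\int_\Ld h^p\,dx$. Since $f^p\leq2^{p-1}(\ell^p+h^p)$, every interval $\Ld'\subset\Ld$ then satisfies
\begin{align}
\int_{\Ld'}f^p\,dx\leq2^{p-1}b^p|\Ld'|+\frac a4. \label{subint}
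\end{align}
Taking $\Ld'=\Ld$ shows that $a\les b^p$, and in particular $b>0$.

Let $\lambda=2^{-p-2}ab^{-p}$. By \eqref{subint}, a subinterval of length at most $2\lambda$ carries at most half of $a$. Restricting both integrals in \eqref{factor} to $\Ld$ and integrating in $x$, we obtain
\begin{align}
D\ges\iint_{\Ld\times\Ld}|y-y'|f(y)^pf(y')^p\,dy\,dy'\geq\frac{\lambda a^2}2\ges a^3b^{-p}. \label{Dlower}
\end{align}
We also have $\int_\Ld\ell^p\,dx\les a$. Applying $W^{1,1}(\Ld)\subset L^\infty(\Ld)$ to $|\ell|^{\frac{p+2}2}$ gives
\begin{align}
b^{\frac{p+2}2}\les\int_\Ld|\ell|^{\frac p2}(|\ell|+|\ell'|)\,dx\les(ag)^{\frac12}. \label{glower}
\end{align}
By \eqref{Dlower}, \eqref{glower} and $b^p\ges a$,
\begin{align*}
D^{p-2}g^p\ges(a^3b^{-p})^{p-2}(a^{-1}b^{p+2})^p=a^{2p-6}b^{4p}\ges a^{2p-2}.
\end{align*}
Thus $a\les D^\eta g^{1-\eta}$.
\end{proof}

\section{Modified local theory}\label{SEC:local}

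We begin with the standard local theory \cite{BC,KK}, in a form which reduces global existence to a bound in $L^2\cap L^p$.

\begin{lemma}\label{LEM:local}
Let $p\geq3$, and let $X$ be either $L^2(\M)\cap L^p(\M)$ or $H^s(\M)$ with $s_p\leq s<1$. For every $u_0\in X$, there is a unique maximal solution $u\in C([0,T_{\max});X)$ to \eqref{gBBM}. It is $C^1$ in time and depends continuously on $u_0$. Moreover:
\begin{enumerate}
\item[(i)] We have $\dt u\in C([0,T_{\max});L^2\cap L^\infty)$, with
\begin{align}
\|\dt u\|_{L^2\cap L^\infty}\les\|u\|_{L^2}+\|u\|_{L^p}^p. \label{dtu}
\end{align}
The map $t\mapsto u(t)^{p+1}-u_0^{p+1}$ is $C^1$ with values in $L^1$, and its derivative is $(p+1)u^p\dt u$.
\item[(ii)] If $T\leq T_{\max}$ is finite and $\|u(t)\|_{L^2\cap L^p}\leq R$ on $[0,T)$, then $T<T_{\max}$, and $\|u\|_{C([0,T];X)}$ is bounded by a polynomial in $T$, $R$ and $\|u_0\|_X$.
\end{enumerate}
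\end{lemma}

\begin{proof}
The map $(f_1,\dots,f_p)\mapsto\vp(\dx)(f_1\cdots f_p)$ is bounded from $X^p$ to $X$. For $X=L^2\cap L^p$, this is \eqref{young}. For $X=H^s$, it follows from \eqref{phiHs}, using $H^s\subset L^p$ if $s<\frac12$ and $H^s\subset L^{2p}$ if $s\geq\frac12$. Hence, \eqref{gBBM} is an ODE in $X$ whose vector field is Lipschitz on bounded sets. This gives the first assertions, and shows that $\|u(t)\|_X$ is unbounded if $T_{\max}<\infty$.

The statements about $\dt u$ follow from \eqref{young}. In the identity
\begin{align*}
\frac{u(t')^{p+1}-u(t)^{p+1}}{t'-t}=\frac{u(t')-u(t)}{t'-t}\sum_{j=0}^pu(t')^ju(t)^{p-j},
\end{align*}
the first factor converges in $L^\infty$ and the second in $L^1$ as $t'\to t$. This proves (i).

For (ii), if $X=L^2\cap L^p$ or $s<\frac12$, then \eqref{young} and \eqref{phiHs} give $\|u(t)-u_0\|_X\les T(R+R^p)$. If $s\geq\frac12$, then \eqref{dtu} first gives
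\begin{align*}
\|u(t)\|_{L^{2p}}\les R':=\|u_0\|_{H^s}+T(R+R^p),
\end{align*}
and then \eqref{phiHs} gives $\|u(t)-u_0\|_{H^1}\les T(R+(R')^p)$.
\end{proof}

In the remainder of this section, $p\geq4$ is even and $\M=\R$. We consider a solution $u\in C(J;H^{s_p}(\R))$ on $J=[t_0,t_1]$, and parameters $A,N\geq1$ and $\s$ such that
\begin{align}
\sup_{t\in J}\|I_Nu(t)\|_{H^1}\leq A,\qquad
|J|\leq\tau:=\s A^{1-p}\leq1,\qquad
1\leq\s\leq N^{\frac{p+1}2}. \label{hyp}
\end{align}
By \eqref{dtu} and \eqref{I1}, these assumptions imply
\begin{align}
\int_J\|\dt u(t)\|_{L^2\cap L^\infty}\,dt\les\tau A^p=\s A. \label{crude}
\end{align}
We will use the exponents
\begin{align*}
\mu=\frac p{4p-2},\qquad
\ta_j=\frac{(p-j)\mu+j}p=\frac{p^2+j(3p-2)}{p(4p-2)},\quad j=1,2.
\end{align*}
They are related to \eqref{beta} by
\begin{align}
\beta_p=\frac32+\frac{1-\ta_2}{\ta_1}<\frac92,\qquad
\frac1{\ta_1}<\beta_p<\frac{p+1}2,\qquad
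\frac1{\ta_1}<4,\qquad
\frac\mu{\ta_1}\geq\frac8{13}. \label{numerology}
\end{align}
For the second of these, note that
\begin{align*}
\beta_p-\frac1{\ta_1}=\frac{(p-1)(p-2)}{2(p^2+3p-2)}
\quad\text{and}\quad
\frac{p+1}2-\beta_p=\frac{(p-1)(p-2)^2}{2(p^2+3p-2)}.
\end{align*}

\begin{proposition}[Local smoothing]\label{PROP:smooth}
Assume \eqref{hyp}. Then, for all $1\leq M\leq N$,
\begin{align}
\sup_{x\in\R}\int_J|\PP_{\leq M}u(x,t)|^p\,dt\les A\big(\s^\mu+N^{\frac12}\big). \label{smooth}
\end{align}
\end{proposition}

\begin{proof}
In this proof, $\ell=\PP_{\leq N}u$ and $h=\PP_{>N}u$. Define the non-negative functions
\begin{align*}
Q=G*u^p,\qquad W=\int_Ju^p\,dt,\qquad V=G*W=\int_JQ\,dt.
\end{align*}
Then $W\in L^1$, $V\in W^{2,1}$ and $W=V-V''$. Integrating $\dt u=-\dx Q-\vp(\dx)u$ over $J$ gives
\begin{align*}
V'=u(t_0)-u(t_1)-\int_J\vp(\dx)u\,dt.
\end{align*}
Since $|J|\leq1$, it follows that
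\begin{align}
\|V'\|_{L^2}\les\|IV'\|_{H^1}\leq3A. \label{Vprime}
\end{align}

We first bound the second flux in \eqref{fluxes}. As $u^p=Q-\dx^2Q$, we have
\begin{align*}
u^p\dt u=-\tfrac12\dx\big(Q^2-(\dx Q)^2\big)-u^p\vp(\dx)u,
\end{align*}
where $Q^2-(\dx Q)^2\in W^{1,1}(\R)$ for each $t$. We integrate over $(x,\infty)\times J$ and use Lemma~\ref{LEM:local}\,(i) to obtain, for every $x$,
\begin{align*}
\int_J\big(Q^2-(\dx Q)^2\big)(x,t)\,dt
\les\|u(t_1)^{p+1}-u(t_0)^{p+1}\|_{L^1}+\int_J\|u\|_{L^p}^p\|\vp(\dx)u\|_{L^\infty}\,dt.
\end{align*}
The last term is $O(A^{p+1})$ by \eqref{young} and \eqref{I1}. For the first term, let $d=u(t_1)-u(t_0)$. We have $\|d\|_{L^2}\les A$ by \eqref{I1}, and $\|d\|_{L^\infty}\les\s A$ by \eqref{crude}. Hence, by \eqref{I1} and \eqref{I3},
\begin{align*}
\|u(t_1)^{p+1}-u(t_0)^{p+1}\|_{L^1}
&\les\sum_{j=0}^1\Big(\|d\|_{L^2}\|\ell(t_j)\|_{L^{2p}}^p+\|d\|_{L^\infty}\|h(t_j)\|_{L^p}^p\Big)\\
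&\les A^{p+1}\big(1+\s N^{-\frac{p+2}2}\big).
\end{align*}
In view of the upper bound on $\s$ in \eqref{hyp}, we have shown that
\begin{align}
\sup_{x\in\R}\int_J\big(Q^2-(\dx Q)^2\big)(x,t)\,dt\les A^{p+1}. \label{Hflux}
\end{align}

We now bound $V$. Let $x_0\in\R$ and let $L\geq1$ be an integer. Divide $[x_0,x_0+L]$ into $L$ unit intervals, and apply Lemma~\ref{LEM:flux} on each of them at each time. H\"older's inequality in time and in the sum over the intervals, followed by \eqref{Hflux}, \eqref{I1} and \eqref{I3}, yields
\begin{align}
\int_{x_0}^{x_0+L}W\,dx\les(LA^{p+1})^\eta(\tau A^2)^{1-\eta}+\tau A^pN^{-\frac{p+2}2}\les AL^\eta\s^{1-\eta}. \label{Wavg}
\end{align}
In the last step, we used $\tau=\s A^{1-p}$ and $(p+1)\eta+(3-p)(1-\eta)=1$; the second term is at most $A$. Since \eqref{Wavg} is uniform in $x_0$ and $G$ is a probability density, the same bound holds with $V$ in place of $W$. Thus, by \eqref{Vprime},
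\begin{align*}
V(x_0)\leq\frac1L\int_{x_0}^{x_0+L}V\,dx+L^{\frac12}\|V'\|_{L^2}\les A\Big(\frac\s L\Big)^{1-\eta}+AL^{\frac12}.
\end{align*}
We choose $L=\lceil\s^{2\mu}\rceil$. As $(1-2\mu)(1-\eta)=\mu$, this gives
\begin{align}
\|V\|_{L^\infty}\les A\s^\mu. \label{Vsup}
\end{align}

It remains to pass from $V$ to a pointwise bound. Let $\kappa_M(x)=M(1+M^2x^2)^{-1}$. Then $|\psi_M|\les\kappa_M$, and the Fourier transform of $\kappa_M$ is a constant multiple of $e^{-|\xi|/M}$. By H\"older's inequality,
\begin{align*}
\int_J|\PP_{\leq M}u|^p\,dt\les\kappa_M*W=\kappa_M*V-\kappa_M*V''.
\end{align*}
The first term on the right is controlled by \eqref{Vsup}. For the second, Cauchy-Schwarz on the Fourier side, $M\leq N$ and \eqref{Vprime} give
\begin{align*}
\|\kappa_M*V''\|_{L^\infty}\les\big\|e^{-|\xi|/N}m_N(\xi)^{-1}\big\|_{L^2_\xi}\|IV'\|_{H^1}\les N^{\frac12}A.
\end{align*}
This proves \eqref{smooth}.
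\end{proof}

The high frequencies see the low frequencies as a potential of size $|\ell|^{p-1}$, and $\vp(\dx)$ gains one power of $N$. We therefore choose $\s$ so that the time integral of this potential is slightly less than $N$.

\begin{proposition}[Maximal estimate for the high frequencies]\label{PROP:max}
Let $0<\eps\leq\frac18$, and let $N$ be sufficiently large, depending on $p$ and $\eps$. Assume \eqref{hyp} with $\s=N^{(1-\eps)/\ta_1}$. Then, $\ell=\PP_{\leq N/(2p)}u$ and $h=u-\ell$ satisfy
\begin{align}
\|\ell^{p-2}\|_{L^\infty_xL^1_J}\les A^{-1}\s^{\ta_2}
\quad\text{and}\quad
\|h\|_{L^2_xL^\infty_J}\les_\eps N^{-1}A. \label{max}
\end{align}
\end{proposition}

\begin{proof}
Let $K=\lceil5/\eps\rceil+1$ and assume that $N\geq(2p)^K$. For $1\leq k\leq K$, set
\begin{align*}
N_k=(2p)^{-k}N,\qquad\ell_k=\PP_{\leq N_k}u,\qquad h_k=\PP_{>N_k}u,\qquad Y_k=\|h_k\|_{L^2_xL^\infty_J}.
\end{align*}
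Thus $\ell=\ell_1$, $h=h_1$ and $N_k\sim_\eps N$. By \eqref{numerology}, we have $\s^\mu\geq N^{\frac7{13}}\geq N^{\frac12}$. Proposition~\ref{PROP:smooth} and H\"older's inequality in time therefore give
\begin{align}
\|\ell_k^{p-j}\|_{L^\infty_xL^1_J}\les(A\s^\mu)^{\frac{p-j}p}\tau^{\frac jp}=A^{1-j}\s^{\ta_j},\qquad j=1,2. \label{potential}
\end{align}
The case $j=2$ contains the first bound in \eqref{max}. For $j=1$, the right-hand side equals $N^{1-\eps}$.

Let $k<K$. The Fourier transforms of $\ell_{k+1}$ and $\ell_{k+1}^p$ are supported in $[-N_k,N_k]$, so $\PP_{>N_k}$ annihilates both functions. Hence,
\begin{align*}
\dt h_k=-\Gamma_{N_k}*\big(h_{k+1}+u^p-\ell_{k+1}^p\big).
\end{align*}
Since $|u^p-\ell_{k+1}^p|\les|\ell_{k+1}|^{p-1}|h_{k+1}|+|h_{k+1}|^p$, we have for almost every $x$ that
\begin{align*}
\sup_{t\in J}|h_k(t)|\les|h_k(t_0)|
+|\Gamma_{N_k}|*\int_J\big(1+|\ell_{k+1}|^{p-1}\big)|h_{k+1}|\,dt
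+|\Gamma_{N_k}|*\int_J|h_{k+1}|^p\,dt.
\end{align*}
We take the $L^2_x$-norm, placing $\Gamma_{N_k}$ in $L^1$ in the first convolution and in $L^2$ in the second. By \eqref{Gamma}, \eqref{I3} and \eqref{potential},
\begin{align*}
Y_k\les_\eps N^{-1}A+N^{-1}\big(\tau+N^{1-\eps}\big)Y_{k+1}+N^{-\frac12}\tau A^pN^{-\frac{p+2}2}.
\end{align*}
The last term equals $N^{-1}A\cdot\s N^{-\frac{p+1}2}\leq N^{-1}A$. Thus,
\begin{align}
Y_k\les_\eps N^{-1}A+N^{-\eps}Y_{k+1},\qquad1\leq k<K. \label{recursion}
\end{align}
At the last index, \eqref{crude} and \eqref{numerology} give
\begin{align*}
Y_K\leq\|h_K(t_0)\|_{L^2}+\int_J\|\dt h_K\|_{L^2}\,dt\les\s A\leq N^4A.
\end{align*}
Iterating \eqref{recursion}, we conclude that $Y_1\les_\eps N^{-1}A+N^{4-\eps(K-1)}A\les N^{-1}A$.
\end{proof}

\section{Global theory on $\R$ and $\T$}

The main result of this section is the following a priori bound for even powers on the line.

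\begin{proposition}\label{PROP:apriori}
Let $p\geq4$ be even, and let $\gamma$ satisfy $\frac1{\ta_1}\leq(p-1)\gamma<\beta_p$. Then, there exist $\eps>0$ and $N_*\geq1$, depending only on $p$ and $\gamma$, with the following property. If $N\geq N_*$, $0<T\leq N^\eps$, and $u\in C([0,T);H^{s_p}(\R))$ solves \eqref{gBBM} with $\|I_Nu_0\|_{H^1}\leq\frac12N^\gamma$, then
\begin{align*}
\sup_{0\leq t<T}\|I_Nu(t)\|_{H^1}\leq N^\gamma.
\end{align*}
\end{proposition}

For a solution in $H^{s_p}(\M)$, Lemma~\ref{LEM:local} and \eqref{I1} show that $\EE(t)=\frac12\|Iu(t)\|_{H^1}^2$ is a $C^1$ function. Since $\dx I^2$ is antisymmetric, the linear term in the equation does not contribute to its derivative, and
\begin{align}
\EE'(t)=\int_\M(\dx I^2u)\,u^p\,dx. \label{dE}
\end{align}
No regularisation is needed here: Parseval's identity applies because $u^p$ and the Fourier transform of $\dx I^2u$ are both integrable.

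We estimate \eqref{dE} in physical space, so that we can later integrate in $t$ before integrating in $x$.

\begin{lemma}\label{LEM:comm}
Let $p\geq3$, $N\geq2p$ and $f\in H^{s_p}(\M)$. Set $\ell=\PP_{\leq N/(2p)}f$ and $h=f-\ell$. Then,
\begin{align}
\bigg|\int_\M(\dx I^2f)f^p\,dx\bigg|
\les N^{\frac12}\|If\|_{H^1}\int_\M\Big(|\ell|^{p-2}|h|\big(|h|+\rho_N*|h|\big)+|h|^p\Big)dx, \label{comm}
\end{align}
where $\rho_N\geq0$ is independent of $f$ and $\|\rho_N\|_{L^1(\R)}\les1$. In particular,
\begin{align}
\bigg|\int_\M(\dx I^2f)f^p\,dx\bigg|\les N^{-\frac32}\|If\|_{H^1}^{p+1}. \label{comm2}
\end{align}
\end{lemma}

\begin{proof}
Write $f^p=\ell^p+p\ell^{p-1}h+r$, where $|r|\les|\ell|^{p-2}h^2+|h|^p$. By \eqref{I2}, the contribution of $r$ is bounded by the right-hand side of \eqref{comm}.

The functions $\ell$ and $\ell^p$ have frequencies in $[-N,N]$, where $m_N=1$. Therefore,
\begin{align*}
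\int(\dx I^2f)\ell^p\,dx&=-\int f\,\dx(\ell^p)\,dx=-p\int\ell^{p-1}h\,\dx\ell\,dx,\\
p\int(\dx I^2f)\ell^{p-1}h\,dx&=p\int\ell^{p-1}h\,\dx\ell\,dx+p\int\ell^{p-1}h\,\dx I^2h\,dx.
\end{align*}
The terms which are linear in $h$ cancel, and only the last integral remains.

The symbol $i\xi m(\xi)^2$ is smooth, odd, and homogeneous of degree $2s_p-1=-\frac2p$ for $|\xi|\geq2$. Its smooth dyadic piece at $|\xi|\sim2^j$, $j\geq0$, has a kernel of norm $O(2^{-2j/p})$ in $L^1((1+|y|)dy)$. Hence, the full kernel $k$ is real, odd, and belongs to $L^1((1+|y|)dy)$. The operator $\dx I^2$ is convolution with $k_N(y)=N^2k(Ny)$. We set $\rho_N(y)=|yk_N(y)|$, whose $L^1$-norm does not depend on $N$. As $k_N$ is odd,
\begin{align*}
\int_\M\ell^{p-1}h\,\dx I^2h\,dx
=\frac12\int_\M\int_\R k_N(y)\big[\ell(x)^{p-1}-\ell(x-y)^{p-1}\big]h(x)h(x-y)\,dy\,dx.
\end{align*}
By the mean value theorem and \eqref{I2}, the bracket is bounded in absolute value by
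\begin{align*}
CN^{\frac12}\|If\|_{H^1}|y|\big(|\ell(x)|^{p-2}+|\ell(x-y)|^{p-2}\big).
\end{align*}
The two summands contribute equally, since $\rho_N$ is even. This proves \eqref{comm}.

Finally, \eqref{comm2} follows from \eqref{comm}, the bound $\|\ell\|_{L^\infty}\les\|If\|_{H^1}$, and \eqref{I3}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:apriori}]
We choose
\begin{align*}
\eps=\min\Big(\frac18,\frac{\beta_p-(p-1)\gamma}5\Big),\qquad
A=N^\gamma,\qquad
\s=N^{\frac{1-\eps}{\ta_1}},\qquad
\tau=\s A^{1-p}.
\end{align*}
The lower bound on $\gamma$ gives $\tau\leq1$, and \eqref{numerology} gives $1\leq\s\leq N^{\frac{p+1}2}$.

Suppose that the conclusion fails, and let $\overline T<T$ be the first time at which $\|Iu(t)\|_{H^1}=A$. Then \eqref{hyp} holds on each interval $J\subset[0,\overline T]$ of length at most $\tau$. With $\ell$ and $h$ as in Proposition~\ref{PROP:max}, Minkowski's inequality gives
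\begin{align*}
\big\|\rho_N*|h|\big\|_{L^2_xL^\infty_J}\les\|h\|_{L^2_xL^\infty_J}.
\end{align*}
Thus, by \eqref{dE}, \eqref{comm}, \eqref{max} and \eqref{I3},
\begin{align*}
\int_J|\EE'(t)|\,dt
&\les N^{\frac12}A\Big(\|\ell^{p-2}\|_{L^\infty_xL^1_J}\|h\|_{L^2_xL^\infty_J}^2+\tau\sup_{t\in J}\|h(t)\|_{L^p}^p\Big)\\
&\les_\eps A^2\big(N^{-\frac32}\s^{\ta_2}+\s N^{-\frac{p+1}2}\big).
\end{align*}
By \eqref{numerology}, we have $N^{-\frac{p+1}2}\leq N^{-\beta_p}$ and
\begin{align*}
N^{-\frac32}\s^{\ta_2-1}=N^{-\beta_p+\eps(\beta_p-\frac32)}\leq N^{-\beta_p+3\eps}.
\end{align*}
The change of $\EE$ on $J$ is therefore $O_\eps(A^2\s N^{-\beta_p+3\eps})$.

We can cover $[0,\overline T]$ by at most $2N^\eps\tau^{-1}=2\s^{-1}N^{\eps+(p-1)\gamma}$ such intervals. Summing over them and recalling the choice of $\eps$, we find
\begin{align*}
\tfrac38A^2\leq\EE(\overline T)-\EE(0)\leq C_\eps A^2N^{(p-1)\gamma-\beta_p+4\eps}\leq C_\eps A^2N^{-\eps}.
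\end{align*}
This is impossible once $N_*$ is large enough.
\end{proof}

For odd powers, the a priori bound is as follows.

\begin{proposition}\label{PROP:odd}
Let $p\geq3$ be odd, and let $u\in C([0,T);L^2(\M)\cap L^p(\M))$ solve \eqref{gBBM}. Then, $v=u-u_0$ satisfies
\begin{align*}
\|v(t)\|_{L^\infty}+\|v(t)\|_{L^2}^2+\|v(t)\|_{L^{p+1}}^{p+1}\leq C(1+t)^{p+1},\qquad0\leq t<T,
\end{align*}
where $C$ depends only on $p$ and $\|u_0\|_{L^2\cap L^p}$.
\end{proposition}

\begin{proof}
Let $F(z)=\frac{z^2}2+\frac{z^{p+1}}{p+1}$. By Lemma~\ref{LEM:local}\,(i), we have $v\in C^1([0,T);L^2\cap L^\infty)$ and
\begin{align*}
\frac d{dt}\int_\M\big(F(u)-F(u_0)\big)dx=-\int_\M F'(u)\,\big(G'*F'(u)\big)\,dx=0.
\end{align*}
For the last equality, note that $F'(u)\in L^1+L^2$. The double integral thus converges absolutely by \eqref{young}, and it vanishes because $G'$ is odd. It follows that
\begin{align}
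\int_\M\big(F(u_0+v)-F(u_0)-F'(u_0)v\big)dx=-\int_\M(u_0+u_0^p)v\,dx. \label{relH}
\end{align}

For $z,w\in\R$, Taylor's formula gives
\begin{align*}
F(z+w)-F(z)-F'(z)w=\frac{w^2}2+pw^2\int_0^1(1-r)(z+rw)^{p-1}dr\geq\frac{w^2}2+c_pw^{p+1}
\end{align*}
with $c_p>0$. Indeed, $p-1$ is even, and $|z+rw|\geq\frac18|w|$ on a subset of $[0,\frac12]$ of measure at least $\frac14$. The right-hand side of \eqref{relH} is at most $\|u_0\|_{L^2}\|v\|_{L^2}+\|u_0\|_{L^p}^p\|v\|_{L^\infty}$. Setting $y(t)=1+\|v(t)\|_{L^\infty}$, we deduce that
\begin{align}
\|v(t)\|_{L^2}^2+\|v(t)\|_{L^{p+1}}^{p+1}\leq Cy(t). \label{vH}
\end{align}

Next, $|F'(u)|\les|u_0|+|u_0|^p+|v|+|v|^p$. We apply \eqref{young} to these four terms, with $q=2$, $1$, $p+1$ and $\frac{p+1}p$, respectively. By \eqref{vH},
\begin{align*}
\|\dt v\|_{L^\infty}\les\|u_0\|_{L^2}+\|u_0\|_{L^p}^p+\|v\|_{L^{p+1}}+\|v\|_{L^{p+1}}^p\leq Cy^{\frac p{p+1}}.
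\end{align*}
Thus $y(t)\leq1+C\int_0^ty(t')^{\frac p{p+1}}dt'$, which implies $y(t)\leq(1+Ct)^{p+1}$. The remaining bounds follow from \eqref{vH}.
\end{proof}

We can now prove the two theorems. By Lemma~\ref{LEM:local}\,(ii), global well-posedness follows once $\|u(t)\|_{L^2\cap L^p}$ is bounded on $[0,T)$ for each finite $T\leq T_{\max}$. If that bound is polynomial in $T$, then \eqref{growth} follows as well.

\begin{proof}[Proof of Theorem~\ref{THM:even}]
(i) By the assumption on $s$ and \eqref{numerology}, there is $\gamma>1-s$ with $\frac1{\ta_1}\leq(p-1)\gamma<\beta_p$. Let $\eps$ and $N_*$ be as in Proposition~\ref{PROP:apriori}, and take
\begin{align*}
N=\max\Big(N_*,\ (1+T)^{\frac1\eps},\ \big(C\|u_0\|_{H^s}\big)^{\frac1{\gamma-1+s}}\Big).
\end{align*}
If $C$ is large enough, then \eqref{I1} gives $\|I_Nu_0\|_{H^1}\leq\frac12N^\gamma$. By Proposition~\ref{PROP:apriori} and \eqref{I1}, we have $\|u(t)\|_{L^2\cap L^p}\les N^\gamma$ on $[0,T)$. This bound is polynomial in $T$.

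(ii) By \eqref{dE} and \eqref{comm2}, we have $|\EE'|\les N^{-\frac32}\EE^{\frac{p+1}2}$ for $N\geq2p$. Hence, there is $c>0$ such that $\|I_Nu(t)\|_{H^1}\leq2\|I_Nu_0\|_{H^1}$ on $[0,T)$, provided that
\begin{align}
T\|I_Nu_0\|_{H^1}^{p-1}\leq cN^{\frac32}. \label{torus}
\end{align}
By the last assertion of Lemma~\ref{LEM:I}, the left-hand side is $o(N^{(p-1)(1-s)})$ as $N\to\infty$. Thus, \eqref{torus} holds for large $N$ whenever $(p-1)(1-s)\leq\frac32$. If this inequality is strict, then \eqref{I1} allows us to choose $N$ polynomial in $T$ and $\|u_0\|_{H^s}$. In both cases, \eqref{I1} gives the required bound in $L^2\cap L^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:sharp}]
If $p=4$ and $s\geq\frac14$, then $3(1-s)\leq\frac94<\frac{59}{26}=\beta_4$. Case (i) is therefore contained in Theorem~\ref{THM:even}\,(i).

In case (ii), we have $u_0\in L^2\cap L^p$ for either choice of the data space. Proposition~\ref{PROP:odd} and interpolation between $L^2$ and $L^{p+1}$ bound $\|u(t)\|_{L^2\cap L^p}$ by a polynomial in $t$, as required.
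\end{proof}

\end{document}
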